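\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{TheoremX}{Theorem}
\renewcommand{\theTheoremX}{\Alph{TheoremX}}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\p}{\partial}
\newcommand{\hmu}{\hat{\mu}}
\newcommand{\chieq}{\chi^{\mathrm{eq}}}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\HF}{HF}
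\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\title[Locally maximal Reeb orbits and index gaps]{Locally Maximal Closed
Reeb Orbits and Gaps in the Index Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a Reeb flow on the standard contact sphere $S^{2n-1}$ with a
hyperbolic closed orbit or, more generally, a strongly non-degenerate
closed orbit that is isolated as an invariant set. We show that the flow
has infinitely many prime closed orbits as soon as a single integer
$j\geq 2$ fails to occur as the index of a closed orbit. The other orbits
may be degenerate. This replaces the index lower bounds in the theorems of
\c{C}ineli--Ginzburg--G\"urel--Mazzucchelli and Duan--Qi. We also treat
degenerate locally maximal orbits. Finally, we prove that a non-degenerate
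flow with finitely many prime closed orbits has only orbits of positive
mean index, and is dynamically convex unless every integer $j\geq n$ is an
index. The proofs rest on a Smith inequality that takes the BV operator
into account.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
A Reeb flow on the standard contact sphere $S^{2n-1}$ is a
\emph{pseudo-rotation} if it has finitely many prime closed orbits. In all
known examples these orbits have the same periods and linearizations as
those of an irrational ellipsoid. One therefore expects a hyperbolic closed
orbit to force infinitely many closed orbits. The same should hold for a
closed orbit that is \emph{locally maximal}, i.e., has a neighborhood
containing no other invariant set. For Hamiltonian diffeomorphisms of
$\CP^n$, results of this kind are due to Ginzburg and G\"urel
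\cite{GG14,GG18}; the second paper extends a theorem of Le Calvez and Yoccoz
\cite{LCY}. Reeb flows in dimension three are well understood; see the
references in \cite{CGG26b}.

In higher dimensions, the known results bound the indices of the closed
orbits from below. Let $\mu_\pm$ be the upper and lower semicontinuous
extensions of the Conley--Zehnder index $\mu$, let $\hmu$ be the mean index,
and let $2\nu(x)$ be the algebraic multiplicity of the eigenvalue $1$ of the
linearized return map of $x$. \c{C}ineli, Ginzburg, G\"urel and Mazzucchelli
\cite[Thm.\ A]{CGGM23} proved that a hyperbolic orbit of positive mean index
forces infinitely many prime closed orbits if
\begin{equation}\label{eq:old}
\mu_-(x)\geq\max\{3,\,2+\nu(x)\}
\end{equation}
for all closed orbits $x$ with $\hmu(x)>0$. They also showed
\cite[Thm.\ B]{CGGM23} that a non-degenerate pseudo-rotation has no locally
maximal closed orbit if it is \emph{dynamically convex}, i.e., if
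$\mu_-\geq n+1$ for all closed orbits. Duan and Qi \cite{DQ} lowered the
bound in \eqref{eq:old} to $\min\{\max\{3,2+\nu(x)\},n\}$ for $n\geq3$. They
also proved the second theorem assuming only that the locally maximal orbit
is strongly non-degenerate, but still with the bound $n+1$.

Here we show that no lower bound on the indices is needed. One missing index
is enough, for hyperbolic and locally maximal orbits alike.

\subsection{Main results}
Throughout, $n\geq 2$, and closed orbits need not be prime. We say that the
flow \emph{omits} an integer $j$ if no closed orbit $x$ satisfies
$\mu_-(x)\leq j\leq\mu_+(x)$. For a non-degenerate flow this means that no
closed orbit has index $j$. A dynamically convex flow omits every $j\leq n$.
Let $\CA(x)$ be the period of $x$, and call
$$
\rho(x)=\hmu(x)/\CA(x)
$$
the \emph{ratio} of $x$. It does not change under iteration. An orbit is
\emph{strongly non-degenerate} if all its iterates are non-degenerate. A
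hyperbolic orbit is strongly non-degenerate and locally maximal.

\begin{TheoremX}\label{thm:A}
Let $z$ be a strongly non-degenerate, locally maximal closed orbit of a Reeb
flow on the standard contact sphere $S^{2n-1}$. Assume that at least one of
the following conditions holds:
\begin{itemize}
\item[(A1)] the flow omits some integer $j\geq 2$;
\item[(A2)] $\mu_-(x)\geq3$ for all closed orbits $x$ with $\hmu(x)>0$ and
$\rho(x)=\rho(z)$.
\end{itemize}
Then the flow has infinitely many prime closed orbits.
\end{TheoremX}

Case (A2) alone contains the four results quoted above. It removes the term
$\nu(x)$ and the assumption $\hmu(z)>0$ in the hyperbolic case, lowers the
bound $n+1$ to $3$ in the locally maximal case, and constrains only the
orbits in resonance with $z$. For instance, a hyperbolic orbit of a
pseudo-rotation whose ratio is not shared by another prime orbit must have
index $1$ or $2$. Case (A1) allows orbits of arbitrarily low index.

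The second theorem allows $z$ itself to be degenerate. Call $z$
\emph{stably visible} if the local symplectic homology $\SH(z^k;\Q)$ is
non-zero for all $k$ divisible by some fixed integer. An example is an orbit
whose return map is unipotent and has non-zero fixed point index, such as a
monkey saddle.

\begin{TheoremX}\label{thm:B}
Let $z$ be a stably visible, locally maximal closed orbit of a Reeb flow on
the standard contact sphere $S^{2n-1}$. Assume that \eqref{eq:old} holds for
all closed orbits $x$ with $\hmu(x)>0$ and $\rho(x)=\rho(z)$, as is the case
for dynamically convex flows. Then the flow has infinitely many prime closed
orbits.
\end{TheoremX}

The method also gives information on arbitrary pseudo-rotations.

\begin{TheoremX}\label{thm:C}
Consider a Reeb pseudo-rotation on the standard contact sphere $S^{2n-1}$.
\begin{itemize}
\item[(C1)] Every non-degenerate prime closed orbit, and every stably visible
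closed orbit, has positive mean index.
\item[(C2)] If the flow is non-degenerate and omits some integer $j\geq n$,
then it is dynamically convex.
\end{itemize}
\end{TheoremX}

\c{C}ineli, Ginzburg and G\"urel \cite[Thm.\ B]{CGG26a} ruled out negative
mean indices for non-degenerate pseudo-rotations. Part (C1) also rules out
zero, and asks nothing of the other orbits. In the same paper they conjecture
that every non-degenerate pseudo-rotation is dynamically convex. Part (C2)
reduces this conjecture to the absence of closed orbits of index exactly $n$.
Together with \cite[Thm.\ A]{CGG26b}, it shows that for $n\geq3$ a
non-degenerate flow without such orbits has either between $n$ and $2n-3$
prime closed orbits or infinitely many.

\begin{Remark}
One would like Theorem \ref{thm:A} to hold with neither (A1) nor (A2). We do
not prove this. A counterexample would have closed orbits of every index
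$j\geq2$, and an orbit with $\mu_-\leq 2$ in resonance with $z$. The simplest
scenario we cannot exclude is a hyperbolic orbit $z$ of index $2$ whose
consecutive iterates $z^k$ and $z^{k+1}$ bound a bar of degree $2k+1$ in the
symplectic homology barcode. This is the pattern formed by the boundary of a
disc in $\R^2$.
\end{Remark}

\subsection{About the proofs}
Three ingredients come from earlier work. The crossing energy theorem of
\cite{CGGM23} says that the bars ending or beginning at the iterates of a
locally maximal orbit are not short. Index recurrence \cite{LZ,GG20} provides
actions $\tau$ just above which the orbits of small action reappear with
shifted indices. Finally, it is observed in \cite{CGG24}, in the spirit of
\cite{Sh}, that by the Smith inequality \cite{Se,ShZ} the dimension of the
filtered symplectic homology of a pseudo-rotation over $\F_p$ is maximal on
arbitrarily long intervals.

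The new ingredient is Theorem \ref{thm:balance}, which describes the barcode
on these intervals. The BV operator vanishes there, and every closed orbit
ends exactly as many bars as it begins. Hence an iterate of $z$ with action
near $\tau$ begins a bar. This bar has low degree and outlives the cluster of
orbits near $\tau$, so it must be ended by the copy of an orbit of index at
most $2$. This proves case (A2). In case (A1), the gap at $j$ forces all bars
below it to have the same parity, and an Euler characteristic count shows
that none of them has low degree.

The freedom to reverse the recurrence, which we use to lower the index of the
iterate of $z$, is exploited in \cite{DLW,DQ}. Euler characteristic counts at
recurrence times are used, e.g., in \cite{DLW,GGM}.

Sections \ref{sec:conv} and \ref{sec:prelim} contain conventions and standard
facts. The three main tools are stated in Section \ref{sec:background}. The
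main theorems are proved in Section \ref{sec:proofs}, and Theorem
\ref{thm:balance} is proved in Section \ref{sec:balance}.

\section{Conventions and notation}\label{sec:conv}

\subsection{Closed orbits}
We realize the sphere as the boundary of a star-shaped domain
$W\subset\R^{2n}$ with contact form $\alpha$, and denote the set of periods
(actions) of closed orbits by $\CS$. The \emph{multiplicity} of a closed
orbit is the number of times it covers the underlying prime orbit. Indices
are normalized as in \cite{CGGM23}, so that
\begin{equation}\label{eq:mean}
\hmu(x)-n+1\leq\mu_-(x)\leq\mu_+(x)\leq\hmu(x)+n-1 .
\end{equation}

All three theorems can be read as statements about pseudo-rotations. Hence,
except in Section \ref{sec:smith}, \emph{we assume that the flow has finitely
many prime closed orbits} $x_1,\dots,x_q$, with periods $T_1,\dots,T_q$. Set
$T_{\min}=\min T_i$. Fix an even integer $N$ divisible by the orders of all
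roots of unity among the eigenvalues of the linearized return maps of the
$x_i$. We also take $N$ so divisible that $\SH(x_i^k;\Q)\neq0$ whenever $x_i$
is stably visible and $N$ divides $k$.

\subsection{Index recurrence}
For a prime orbit $x$, the iteration formula for the index
(\cite[Thm.\ 8.3.1]{Lo}; see also \cite[Sec.\ 4 and 5]{GG20}) can be written
as
\begin{equation}\label{eq:iter}
\mu_\pm(x^k)=k\hmu(x)+\sum_{\lambda\in\Lambda(x)}\big(1-2\{k\lambda\}\big)
+c_\pm(k),\qquad k\geq1 .
\end{equation}
Here $\{\cdot\}$ is the fractional part, and $\Lambda(x)$ is a multiset of at
most $n-1$ irrational numbers with $N\hmu(x)\equiv 2N\sum\lambda \pmod 2$.
The functions $c_\pm\colon\Z\to\R$ account for the roots of unity. They are
$N$-periodic, vanish if $x$ is strongly non-degenerate, and satisfy
$c_+(-l)+c_-(l)\leq\nu(x^l)$ for $l\geq1$.

Let $\langle s\rangle\in(-1/2,1/2]$ be the representative of $s$ modulo $\Z$.
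Let $\eta>0$, and let $M$ be a multiple of $2N$. We call $\tau\in\R$ an
\emph{$(\eta,M)$-return time} if there are integers $k_i\in M\Z$ such that
$$
|k_iT_i-\tau|<\eta\quad\text{and}\quad|\langle k_i\lambda\rangle|<\eta
\quad\text{for all $i$ and all }\lambda\in\Lambda(x_i).
$$
This holds whenever the vector with components $\tau/(MT_i)$ and
$\tau\lambda/T_i$ is close enough to the integer lattice. Since a linear flow
on a torus is uniformly recurrent, every sufficiently long interval contains
an $(\eta,M)$-return time.

\begin{Lemma}\label{lem:IR}
Let $\ell\in\N$, and let $\eta>0$ be small enough. For every
$(\eta,2N)$-return time $\tau$ with all $k_i>\ell$ there are even integers
$d_\rho$, indexed by the ratios $\rho$ of the closed orbits, with
$|d_\rho-\rho\tau|<1$ and the following properties. For $x=x_i$, $k=k_i$,
$d=d_{\rho(x)}$ and $1\leq l\leq\ell$, we have $|\hmu(x^k)-d|<1$ and
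\begin{align}
\mu_\pm(x^{k+l})&=d+\mu_\pm(x^l),\label{eq:IR+}\\
\mu_+(x^{k-l})&\leq d-\mu_-(x^l)+\nu(x^l).\label{eq:IR-}
\end{align}
If $x$ is strongly non-degenerate, then also
\begin{equation}\label{eq:IR0}
\mu(x^k)=d+\sum_{\lambda\in\Lambda(x)}\sgn\langle k\lambda\rangle .
\end{equation}
\end{Lemma}

\begin{proof}
The number $d=k\hmu(x)-2\sum\langle k\lambda\rangle$ is an even integer, and
$|d-\rho(x)\tau|\leq(|\rho(x)|+2n)\eta<1$. Hence $d$ depends only on
$\rho(x)$. If $\eta<|\langle l\lambda\rangle|$ for all $1\leq l\leq\ell$, then
$$
\{(k+l)\lambda\}=\{l\lambda\}+\langle k\lambda\rangle,\qquad
\{(k-l)\lambda\}=1-\{l\lambda\}+\langle k\lambda\rangle .
$$
Moreover, $1-2\{k\lambda\}=\sgn\langle k\lambda\rangle-2\langle
k\lambda\rangle$. Substitute these identities into \eqref{eq:iter}.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

Unless another source is given, the facts in this section can be found in
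\cite{BO17,GG20,CGG24}.

\subsection{Filtered symplectic homology}
Fix a field $\F$. For $0<s<t$ outside $\CS$, let $\SH^t$ and $\SH^{(s,t)}$ be
the symplectic homology of $W$ over $\F$ in the action ranges $(-\infty,t)$
and $(s,t)$. These spaces are graded by the Conley--Zehnder index and fit
into the exact sequence
\begin{equation}\label{eq:LES}
\cdots\to\SH^s_i\to\SH^t_i\to\SH^{(s,t)}_i\xrightarrow{\ \p\ }\SH^s_{i-1}
\to\cdots .
\end{equation}
We write $a+$ and $a-$ for points slightly to the right and to the left of
$a$. The space $\SH^{0+}$ is $\F$ in degree $n$. For $a\in\CS$,
\begin{equation}\label{eq:local}
\SH^{(a-,a+)}=\bigoplus_{\CA(x)=a}\SH(x),
\end{equation}
where $\SH(x)$ is the local symplectic homology of $x$. In particular, if
$\SH_i^{(s,t)}\neq0$, then $\SH_i(x)\neq0$ for some $x$ with action in
$(s,t)$. We denote by
$$
\p_x\colon\SH(x)\to\SH^{a-}
$$
the restriction of $\p$ to the summand $\SH(x)$ in \eqref{eq:local}.

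The space $\SH(x)$ has zero Euler characteristic, and
\begin{equation}\label{eq:supp}
\supp\SH(x)\subset[\mu_-(x),\,\mu_+(x)+1].
\end{equation}
If $x$ is non-degenerate, $\SH(x)$ has one generator in each of the degrees
$\mu(x)$ and $\mu(x)+1$, provided that $\F=\F_2$ or that $x$ has odd
multiplicity. All of the above spaces are computed by finitely generated free
complexes over $\Z$. Thus their dimensions over $\Q$ are at most their
dimensions over $\F_p$.

\subsection{Equivariant homology and the BV operator}
We denote the $S^1$-equivariant versions of these spaces by $\CH^t$,
$\CH^{(s,t)}$ and $\CH(x)$. They satisfy the analogues of \eqref{eq:LES} and
\eqref{eq:local} and vanish in sufficiently negative degrees. The space
$\CH^{0+}$ is $\F$ in each of the degrees $n,n+2,\dots$. In every version
there is a Gysin sequence \cite{BO13}
\begin{equation}\label{eq:Gysin}
\cdots\to\CH_{i-1}\to\SH_i\to\CH_i\xrightarrow{\ D\ }\CH_{i-2}\to\SH_{i-1}
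\to\cdots .
\end{equation}
The \emph{BV operator} $\Delta$ is the composition
$\SH_i\to\CH_i\to\SH_{i+1}$. It squares to zero, commutes up to sign with the
maps in \eqref{eq:LES}, and preserves the decomposition \eqref{eq:local}.
There is a spectral sequence converging to $\CH$ with
$E^1=\SH\otimes\F[u^{-1}]$, where $u^{-1}$ has degree $2$, and $d^1=u\Delta$.

\begin{Lemma}\label{lem:local}
Assume that the multiplicity $k$ of $x$ is invertible in $\F$. Then
$\ker\Delta=\im\Delta$ on $\SH(x)$, and
$$
(\SH(x)/\ker\Delta)_i\cong\CH_i(x)\cong(\im\Delta)_{i+1}.
$$
In particular, $\supp\CH(x)\subset[\mu_-(x),\mu_+(x)]$.
\end{Lemma}

\begin{proof}
By \eqref{eq:Gysin} and \eqref{eq:supp}, it suffices to show that $D=0$ on
$\CH(x)$. Over $\Q$ this is proved in \cite{GG20}; the following argument
covers the general case. The map $D$ is the cap product with the Euler class
of the line bundle $L$ over the Borel quotient of the loop space. That is, it
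counts equivariant Floer trajectories whose value at $s=0$ lies in the zero
set of a generic section of $L$. Replacing $L$ by $L^{\otimes k}$ replaces
$D$ by $kD$.

The local complex involves only loops $\gamma$ that wind $k$ times around a
tubular neighborhood $U$ of $x$. Let $\theta\colon U\to\R/\Z$ be an angular
coordinate, lift $\theta\circ\gamma$ to $\tilde\theta\colon\R\to\R$, and set
$$
\Phi(\gamma)=\int_0^1\big(\tilde\theta(t)-kt\big)\,dt\in\R/\Z .
$$
Rotating $\gamma$ by $\vartheta$ adds $k\vartheta$ to $\Phi$. Hence $\Phi$
trivializes $L^{\otimes k}$ over these loops, and $kD=0$.
\end{proof}

Set $\chieq(x)=\sum_i(-1)^i\dim\CH_i(x;\Q)$. This is the signed count of the
good orbits into which $x$ splits under a non-degenerate perturbation. Thus
$\chieq(x)=\pm1$ if $x$ is prime and non-degenerate. By \cite{GGo}, for every
prime orbit $x$,
\begin{equation}\label{eq:periodic}
\chieq(x^k)\ \text{ depends only on $k$ modulo $2N$.}
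\end{equation}

\section{Background results}\label{sec:background}

\subsection{Bounds on the barcode}

\begin{Theorem}\label{thm:bounds}
\begin{itemize}
\item[(i)] There is a constant $C>1$, independent of $\F$, such that the map
$\SH^s\to\SH^t$ is zero whenever $t-s\geq C-1$.
\item[(ii)] For every $\F$, the function $t\mapsto\dim\SH^t$ is bounded.
\end{itemize}
\end{Theorem}

Part (i) is \cite[Prop.\ 3.5]{GS}, attributed there to Irie; see also
\cite{CGG24}. Part (ii) is \cite[Thm.\ C]{CGG26a}. By (i) and \eqref{eq:LES},
for $t>C$ we have
\begin{align}
\SH^t_i\neq0\ &\Longrightarrow\ \SH_i(x)\neq0\text{ for some $x$ with }
t-C<\CA(x)<t,\label{eq:born}\\
\SH^t_i\neq0\ &\Longrightarrow\ \SH_{i+1}(x)\neq0\text{ for some $x$ with }
t<\CA(x)<t+C.\label{eq:dies}
\end{align}

\subsection{Crossing energy}
We need the following homological form of the crossing energy theorem;
cf.\ \cite[Sec.\ 4]{DQ}.

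\begin{Lemma}\label{lem:CE}
Let $z$ be a locally maximal closed orbit. There is $\sigma>0$ with the
following property for all $k\in\N$ and all $\F$. Let $s<\CA(z^k)<t$ with
$t-s<\sigma$, and let $v\in\SH_i(z^k)$ be non-zero. If $\p v=0$, then
$\SH_i^t\neq0$. If $\p v\neq0$, then $\SH^s_{i-1}\neq0$.
\end{Lemma}

\begin{proof}
Let $T=\CA(z)$, and let $H=h(r)$ be a semi-admissible Hamiltonian in the sense
of \cite{CGGM23}: it vanishes on $W$, is convex in the radial coordinate $r$,
and has constant slope $b>T$ for $r\geq r_{\max}$. We require that
$b\N\cap\CS=\emptyset$ and that $h'''\geq0$ on $[1,r_*+\delta]$ for some
$\delta>0$, where $h'(r_*)=T$. By \cite[Thm.\ 4.1]{CGGM23}, there is
$\sigma_0>0$ such that, for all $k$, every non-trivial Floer cylinder for
$kH$ asymptotic at one end to the orbit $\tilde z^k$ corresponding to $z^k$
has energy at least $\sigma_0$.

Take a sufficiently small non-degenerate perturbation of $kH$. By
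compactness, every Floer trajectory joining a generator arising from
$\tilde z^k$ to a generator not arising from it has energy greater than
$\sigma_0/2$; see \cite[Cor.\ 4.2]{CGGM23}. Hence the local complex of
$\tilde z^k$ is a direct summand of the Floer complex in any action interval
of length less than $\sigma_0/2$ around its action.

For $0<s<t<kb$ there are natural isomorphisms
$\SH^{(s,t)}\cong\HF^{(\fa(s),\fa(t))}(kH)$, where the reparametrization
$\fa$ satisfies $1\leq\fa'\leq r_{\max}$; see \cite[Sec.\ 2 and 3]{CGGM23}
and \cite[Sec.\ 3]{CGGM24}. Set
$\sigma=\min\{\sigma_0/(2r_{\max}),\,b-T,\,T\}$ and $a=\CA(z^k)$. Then
$\SH(z^k)$ is a direct summand of $\SH^{(s,a+)}$, $\SH^{(a-,a+)}$ and
$\SH^{(a-,t)}$, compatibly with the maps between these spaces.

If $\p v=0$, then $v$ is the image of a class in $\SH^{a+}$. The image of that
class in $\SH^t$ is non-zero, because it maps to $v\neq0$ in $\SH^{(a-,t)}$.
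If $\p v\neq0$, lift $v$ to $\SH^{(s,a+)}$. The boundary of the lift is a
class in $\SH^s$ which maps to $\p v\neq 0$ in $\SH^{a-}$.
\end{proof}

\subsection{The balance theorem}
Let $a=\CA(x)$ and set
$$
B(x)=\ker\p_x\subset\SH(x).
$$
The classes in $B(x)$ begin bars at $a$, and the others end bars at $a$.

\begin{Theorem}[Balance Theorem]\label{thm:balance}
Let $\F=\F_p$ and $e\in\N$. There exist arbitrarily long intervals
$J\subset(0,\infty)$ with the following property. Let $a\in\CS\cap J$, and
assume that no orbit of action $a$ has multiplicity divisible by $p^e$. Then
\begin{itemize}
\item[(i)] the kernel of $\p\colon\SH^{(a-,a+)}\to\SH^{a-}$ is
$\bigoplus_{\CA(x)=a}B(x)$;
\item[(ii)] $\dim B(x)=\frac12\dim\SH(x)$ for every $x$ of action $a$;
\item[(iii)] $B(x)=\im\Delta=\ker\Delta$ if $p$ does not divide the
multiplicity of $x$.
\end{itemize}
\end{Theorem}

We prove this theorem in Section \ref{sec:balance}. By (i) and
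\eqref{eq:LES},
\begin{equation}\label{eq:jump}
\dim\SH_i^{a+}-\dim\SH_i^{a-}=\sum_{\CA(x)=a}
\Big(\dim B(x)_i-\dim\big(\SH(x)/B(x)\big)_{i+1}\Big).
\end{equation}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Windows}
Let $p$ be a prime and $R>C+1$. Fix an integer $\ell$ with
$\ell T_{\min}>R+C+1$. A \emph{window of radius $R$ for $p$} is an
$(\eta,2N)$-return time $\tau$ with all $k_i>\ell$, where
$\eta<\min\{1,T_{\min}/2\}$ is small enough for Lemma \ref{lem:IR}, such that
\begin{itemize}
\item[(W1)] assertions (i)--(iii) of Theorem \ref{thm:balance} hold over
$\F_p$ at every $a\in\CS\cap[\tau-R,\tau+R]$;
\item[(W2)] the integers $d_\rho$ differ pairwise by more than
$2\big(\ell\max_i|\hmu(x_i)|+n+5\big)$.
\end{itemize}
The window is \emph{coprime} if $p$ divides none of the numbers $k_i+l$ with
$|l|\leq\ell$.

\begin{Lemma}\label{lem:windows}
Fix $R$ and a sufficiently small $\eta$. For every prime $p$ there are windows
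with arbitrarily large $\tau$. They can be taken coprime if $p$ is large
enough. If $x_1$ is strongly non-degenerate, we can also arrange that
$\mu(x_1^{k_1})\leq d_{\rho(x_1)}$.
\end{Lemma}

\begin{proof}
Fix an $(\eta/2,2N)$-return time $\tau^0$ with all $k_i^0>\ell$. Choose $e$
with $p^e>\max k_i^0+\ell$; for large $p$ we take $e=1$. Let $\eta'<\eta/2$
be smaller than all the numbers $|\langle k^0_i\lambda\rangle|$,
$\lambda\in\Lambda(x_i)$, and let $\tau'$ be an $(\eta',2Np^e)$-return time
with integers $k_i'$. Then both numbers $\tau=\tau'\pm\tau^0$ are
$(\eta,2N)$-return times, with $k_i=k_i'\pm k_i^0$. For $|l|\leq\ell$, we have
$$
k_i+l\equiv\pm k_i^0+l\not\equiv0\pmod{p^e}.
$$

Every sufficiently long interval contains an $(\eta',2Np^e)$-return time.
Hence we can take $\tau'$ arbitrarily large and such that $[\tau-R,\tau+R]$
lies in an interval $J$ from Theorem \ref{thm:balance} for both signs. This
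gives (W1). Condition (W2) holds for large $\tau$, since
$|d_\rho-\rho\tau|<1$. Finally,
$\sgn\langle k_1\lambda\rangle=\pm\sgn\langle k_1^0\lambda\rangle$. So, by
\eqref{eq:IR0}, one of the two signs gives
$\mu(x_1^{k_1})\leq d_{\rho(x_1)}$.
\end{proof}

In a window, the orbits with action within $R+C$ of $\tau$ have the form
$x_i^{k_i+l}$ with $|l|\leq\ell$. The action of such an orbit is less than
$\tau-\eta$ if $l<0$, lies in $(\tau-\eta,\tau+\eta)$ if $l=0$, and is greater
than $\tau+\eta$ if $l>0$. Its local homology is supported within
$\ell\max|\hmu(x_i)|+n+1$ of $d_{\rho(x_i)}$.

By (W2) and \eqref{eq:born}, for $s,t\in[\tau-R,\tau+R]$ the spaces $\SH^t$
and $\SH^{(s,t)}$ over any field, and $\CH^{(s,t)}$ over $\Q$, therefore split
according to degree into direct sums over the ratios $\rho$. The exact
sequences relating them split as well, and only orbits of ratio $\rho$
contribute to the summand labeled by $\rho$. We write $\SH^t_{\rho,i}$ for the
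part of this summand in degree $d_\rho+i$, and similarly for the other
spaces. We call $i$ the \emph{relative degree}.

\subsection{Positivity of the mean index}

\begin{Proposition}\label{prop:positive}
\begin{itemize}
\item[(i)] If $\hmu(x)\leq0$, then $\chieq(x)=0$ and $x$ is not stably
visible.
\item[(ii)] For every $j$ there are arbitrarily large $t$ such that
$\SH^t_i(\Q)=0$ for all $i\leq j$.
\end{itemize}
\end{Proposition}

\begin{proof}
Take a coprime window of radius $R>(n+1)C+2N\max T_i+1$, and work over
$\F_p$. We claim that $\SH(x)=0$ for every orbit $x$ with $\rho(x)\leq0$ and
with action $a\in[\tau-R,\,\tau+R-nC]$.

Suppose not. By Lemma \ref{lem:local}, $\CH_i(x)\neq0$ for some $i$. By
Theorem \ref{thm:balance}(iii), $B(x)_{i+1}\neq0$, and so
$\SH^{a+}_{i+1}\neq0$. By Theorem \ref{thm:bounds}(i), a non-zero class in
this space dies at some $a'\in(a,a+C)$. Thus $\p$ is non-zero on
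$\SH^{(a'-,a'+)}_{i+2}$. Since $\p$ vanishes on $\ker\Delta$, Lemma
\ref{lem:local} gives an orbit $x'$ of action $a'$ with $\CH_{i+2}(x')\neq0$.
By (W2), $\rho(x')=\rho(x)$.

After $n$ such steps we obtain an orbit $y$ of the same ratio and larger
action with $\CH_{i+2n}(y)\neq0$. As $\rho(x)\leq0$, we have
$\hmu(y)\leq\hmu(x)$. Then \eqref{eq:mean} gives
$$
i+2n\leq\hmu(y)+n-1\leq\hmu(x)+n-1\leq i+2n-2,
$$
a contradiction. This proves the claim, which then also holds over $\Q$.

Let $\hmu(x_i)\leq0$. The claim applies to $x_i^{k_i+l}$ for $0\leq l\leq2N$.
The case $l=0$ shows that $x_i$, and hence any of its iterates, is not stably
visible. The other cases and \eqref{eq:periodic} show that $\chieq$ vanishes
on all iterates of $x_i$. This proves (i).

By the claim and \eqref{eq:born}, only orbits of positive ratio contribute to
$\SH^{\tau+\eta}(\Q)$. Their degrees tend to infinity with $\tau$, and (ii)
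follows.
\end{proof}

\subsection{Index gaps}

\begin{Proposition}\label{prop:gap}
Assume that the flow omits $j$. If $R$ is large enough, then for every prime
$p$ and every window of radius $R$ for $p$,
$$
\SH^{\tau+\eta}_{\rho,i}(\F_p)=0\quad\text{for all }\rho>0\text{ and }
i<\min\{j,n\}.
$$
\end{Proposition}

\begin{proof}
Every closed orbit $x$ is either \emph{low}, with $\mu_+(x)\leq j-1$, or
\emph{high}, with $\mu_-(x)\geq j+1$. There are finitely many low orbits of
positive mean index. Let $\chi$ be the sum of $\chieq$ over these orbits. We
compute $\chi$ in two ways.

\medskip\noindent\emph{Step 1: the count from action zero.} We work over
$\Q$. By Proposition \ref{prop:positive}(ii), there is $t$, larger than the
actions of all low orbits of positive mean index, with $\SH^t_i=0$ for
$i\leq j$. By \eqref{eq:Gysin}, the map $D\colon\CH^t_i\to\CH^t_{i-2}$ is
injective for $i\leq j$. Hence $\CH_i^t=0$, and so
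$\CH_i^{(0+,t)}\cong\CH_{i-1}^{0+}$, for $i\leq j$.

The action filtration gives a spectral sequence from
$\bigoplus_{\CA(x)<t}\CH(x)$ to $\CH^{(0+,t)}$. Its first page vanishes in
degree $j$, and its part in degrees less than $j$ comes exactly from the low
orbits. Therefore the Euler characteristic of $\CH^{(0+,t)}_{<j}$ is the sum
of $\chieq$ over the low orbits of action less than $t$. By Proposition
\ref{prop:positive}(i), this sum is $\chi$. Below degree $j$, the space
$\CH^{(0+,t)}$ is $\Q$ in degrees $n+1,n+3,\dots$ and zero otherwise. We
conclude that
\begin{equation}\label{eq:count1}
|\chi|\leq\max\{0,\,(j-n)/2\}.
\end{equation}

\medskip\noindent\emph{Step 2: parity.} Take $R$ so large that all low orbits
of positive mean index have action less than $R-2$. Set $t_0=\tau+\eta$ and
pick $t_1\in(\tau+R-1,\tau+R)$ outside $\CS$. By \eqref{eq:born} and
\eqref{eq:mean}, if $R$ is large enough, then over any field
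\begin{equation}\label{eq:top}
\SH^{t_1}_{\rho,i}=0\quad\text{for all }\rho>0\text{ and }i\leq j+1 .
\end{equation}
The orbits with action in $(t_0,t_1)$ are of the form $y=x_i^{k_i+l}$ with
$l\geq1$. In this step and the next, we call $y$ low or high if $x_i^l$ is.
By \eqref{eq:IR+} and \eqref{eq:supp}, $\SH(y)$ lies in relative degrees at
most $j$ if $y$ is low, and at least $j+1$ if $y$ is high.

Fix $\rho>0$ and work over $\F_p$. For $t\in[t_0,t_1]$ outside $\CS$, set
$$
m(t)=\sum_{i<j,\ i\not\equiv j\ (2)}\dim\SH^t_{\rho,i}.
$$
We use \eqref{eq:jump} to see how $m$ changes as $t$ crosses $\CS$. A high
orbit contributes nothing. A low orbit $y$ contributes
$$
\dim B(y)'-\big(\dim\SH(y)''-\dim B(y)''\big)=\dim B(y)-\dim\SH(y)'',
$$
where $''$ denotes the part in degrees congruent to $j$ modulo $2$ and $'$
denotes the other part. This number is zero: the first term is
$\frac12\dim\SH(y)$ by Theorem \ref{thm:balance}(ii), and so is the second,
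because $\SH(y)$ has zero Euler characteristic.

Hence $m(t_0)=m(t_1)=0$. In other words, in relative degrees at most $j$, the
space $\SH_\rho^{t_0}(\F_p)$ is concentrated in the parity of $j$. The same is
then true over $\Q$. Moreover, by the universal coefficient theorem,
\begin{equation}\label{eq:UCT}
\dim\SH^{t_0}_{\rho,i}(\Q)=\dim\SH^{t_0}_{\rho,i}(\F_p)\quad\text{for }i<j.
\end{equation}
Indeed, if the right-hand side is non-zero, then the homology over $\F_p$
vanishes in the two adjacent degrees, so $p$-torsion does not contribute.

\medskip\noindent\emph{Step 3: the count in the window.} We work over $\Q$
again. Set $X_i=\SH^{(t_0,t_1)}_{\rho,i}$ and $Y_i=\CH^{(t_0,t_1)}_{\rho,i}$.
By \eqref{eq:top}, $X_i\cong\SH^{t_0}_{\rho,i-1}$ for $i\leq j+1$. By Step 2,
$X_i=0$ when $i\leq j$ and $i\equiv j\pmod 2$. The Gysin sequence then shows
that $Y_i=0$ for the same $i$. For $i<j$ of the other parity, it reduces to
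$$
0\to X_i\to Y_i\to Y_{i-2}\to0 .
$$
Thus a class of relative degree $i<j$ in $\SH^{t_0}_\rho$ contributes one
dimension to each of $Y_{i+1},Y_{i+3},\dots,Y_{j-1}$.

As in Step 1, the Euler characteristic of $Y_{<j}$ is the sum of $\chieq$ over
the low orbits of ratio $\rho$ with action in $(t_0,t_1)$. Here we use that
$d_\rho$ is even. These orbits correspond to the low orbits from Step 1 via
$x_i^{k_i+l}\leftrightarrow x_i^l$, and this correspondence preserves
$\chieq$ by \eqref{eq:periodic}. Summing over $\rho>0$, we obtain
\begin{equation}\label{eq:count2}
(-1)^{j-1}\chi=\sum_{\rho>0}\ \sum_{i<j}\frac{j-i}{2}\,
\dim\SH^{t_0}_{\rho,i}(\Q).
\end{equation}
If $i<\min\{j,n\}$, then $(j-i)/2>\max\{0,(j-n)/2\}$. So the proposition
follows from \eqref{eq:count1}, \eqref{eq:count2} and \eqref{eq:UCT}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Suppose that the flow is a pseudo-rotation. Replacing $z$ by the underlying
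prime orbit, we may assume that $z=x_1$. Since $\chieq(z)=\pm1$, Proposition
\ref{prop:positive}(i) gives $\rho:=\rho(z)>0$.

Let $\sigma$ be as in Lemma \ref{lem:CE}. By Lemma \ref{lem:windows}, there is
a window for $p=2$ with $2\eta<\sigma$ and $\mu(z^{k})\leq d_\rho$, where
$k=k_1$. In case (A1), we take its radius as in Proposition \ref{prop:gap}.

The space $\SH(z^k;\F_2)$ is two-dimensional, with generators in degrees
$\mu(z^k)$ and $\mu(z^k)+1$. By Theorem \ref{thm:balance}(ii), one of these
generators lies in $B(z^k)$. Lemma \ref{lem:CE}, with $s=\tau-\eta$ and
$t=\tau+\eta$, now shows that
\begin{equation}\label{eq:key}
\SH^{\tau+\eta}_{\rho,i}(\F_2)\neq0\quad\text{for some }i\leq1 .
\end{equation}

In case (A1), we have $1<\min\{j,n\}$, so \eqref{eq:key} contradicts
Proposition \ref{prop:gap}.

In case (A2), apply \eqref{eq:dies}. There is an orbit $x_m^{k_m+l}$ of ratio
$\rho$, with $l\geq1$, whose local homology is non-zero in relative degree
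$i+1\leq2$. By \eqref{eq:supp} and \eqref{eq:IR+}, $\mu_-(x_m^l)\leq2$. This
contradicts (A2). \qed

\subsection{Proof of Theorem \ref{thm:B}}
Suppose again that the flow is a pseudo-rotation and that $z=x_1$. By
Proposition \ref{prop:positive}(i), $\rho:=\rho(z)>0$. Take a coprime window
with $2\eta<\sigma$, set $k=k_1$, and work over $\F_p$.

Since $N$ divides $k$, we have $\SH(z^k)\neq0$. By Lemma \ref{lem:local},
$\CH(z^k)$ is non-zero in some relative degree $h$. By Theorem
\ref{thm:balance}(iii), $\SH(z^k)$ contains a non-zero class $v$ of relative
degree $h+1$ with $\p v=0$, and a class $v'$ of relative degree $h$ with
$\p v'\neq0$. Lemma \ref{lem:CE} gives
$$
\SH^{\tau+\eta}_{\rho,h+1}\neq0\quad\text{and}\quad
\SH^{\tau-\eta}_{\rho,h-1}\neq0 .
$$

Apply \eqref{eq:dies}, \eqref{eq:supp} and \eqref{eq:IR+} to the first space.
We obtain an orbit $y$ of ratio $\rho$ with $\mu_-(y)\leq h+2$. By
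\eqref{eq:old}, $h\geq1$.

Apply \eqref{eq:born}, \eqref{eq:supp} and \eqref{eq:IR-} to the second space.
We obtain an orbit $y'$ of ratio $\rho$ with
$h-1\leq-\mu_-(y')+\nu(y')+1$. By \eqref{eq:old}, $h\leq0$, a contradiction.
\qed

\subsection{Proof of Theorem \ref{thm:C}}
Part (C1) is contained in Proposition \ref{prop:positive}(i).

To prove (C2), suppose that $\mu(x_1)\leq n$. By (C1), $\rho:=\rho(x_1)>0$.
Take a coprime window of radius $R>T_1+1$ to which Proposition \ref{prop:gap}
applies, and work over $\F_p$. The orbit $x_1^{k_1+1}$ has odd multiplicity.
Hence its equivariant local homology is non-zero in relative degree
$\mu(x_1)\leq n$.

Consider the orbits of ratio $\rho$ with action in $(\tau+\eta,\tau+R)$ whose
equivariant local homology is non-zero in some relative degree $i\leq n$.
Choose one with the least action $a$, and fix such a degree $i$ for it. By
Theorem \ref{thm:balance}(iii) and Lemma \ref{lem:local},
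$\SH^{a-}_{\rho,i-1}\neq0$.

Let $x$ be an orbit of ratio $\rho$ with action in $(\tau+\eta,a)$. The part
of $B(x)$ in relative degree $i-1$ is isomorphic to the part of $\CH(x)$ in
relative degree $i-2$, which is zero by the choice of $a$. Therefore the map
$\SH^{\tau+\eta}_{\rho,i-1}\to\SH^{a-}_{\rho,i-1}$ is onto. As
$i-1<n=\min\{j,n\}$, this contradicts Proposition \ref{prop:gap}.

Thus all prime orbits have index at least $n+1$. So do their iterates, since
$\mu(x^{k+1})\geq\mu(x^k)+\mu(x)-(n-1)$; see \cite[Thm.\ 2.2]{LZ}. \qed

\section{Proof of the balance theorem}\label{sec:balance}

Throughout this section, $\F=\F_p$.

\subsection{A Smith inequality with the BV operator}\label{sec:smith}
Here $W$ is an arbitrary star-shaped domain. For a space with a
$\Z/p$-action, equality in the Smith inequality forces the Borel spectral
sequence to degenerate. The next theorem is a version of this principle for
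the circle action on the loop space.

\begin{Theorem}\label{thm:smith}
For every $t>0$ with $pt\notin\CS$,
$$
\dim\SH^t+2\rk\big(\Delta|_{\SH^{pt}}\big)\leq\dim\SH^{pt}.
$$
\end{Theorem}

\begin{proof}
Let $H$ be a semi-admissible Hamiltonian of slope $t$. Then
$\HF(H)\cong\SH^t$, $\HF(pH)\cong\SH^{pt}$ and $\HF^{S^1}(pH)\cong\CH^{pt}$.
Set $G=\Z/p\subset S^1$.

We use the localization theorem of Seidel \cite{Se} for $p=2$ and of Shelukhin
and Zhao \cite{ShZ} for all $p$. It states that, once the generator of
$H^2(BG)$ is inverted, the $G$-equivariant Floer cohomology of $pH$ becomes
isomorphic to the Tate cohomology of $G$ with coefficients in
$\HF(H)^{\otimes p}$. The latter has rank $2\dim\HF(H)$ over the Laurent
series in this generator. Hence, for all large $i$,
\begin{equation}\label{eq:loc}
\dim\HF^G_i(pH)+\dim\HF^G_{i+1}(pH)=2\dim\SH^t .
\end{equation}

Next, we claim that
\begin{equation}\label{eq:compare}
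\dim\HF^G_i(pH)\leq\dim\CH^{pt}_i+\dim\CH^{pt}_{i-1}.
\end{equation}
Both equivariant theories are defined by the Borel construction. One takes an
invariant family of perturbations of the Floer data, parametrized by a sphere
$S^{2K+1}$, couples the Floer equation to an invariant gradient flow on the
sphere, divides by the group, and lets $K\to\infty$. By continuation, the
result does not depend on the family. We may therefore compute $\HF^G$ from
the $S^1$-invariant data that define $\CH^{pt}$.

For these data the $G$-quotient is Morse--Bott. Each generator of the
$S^1$-equivariant complex is a free $S^1$-orbit of critical points, and gives
a critical circle $S^1/G$ with trivial orientation system. Each moduli space
of trajectories is a principal $S^1/G$-bundle over the corresponding moduli
space for $\CH^{pt}$, and its evaluation maps to the critical circles are
equivariant. Filter the Morse--Bott complex by the degree of the underlying
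$S^1$-equivariant generator. The first page of the resulting spectral sequence
is the $S^1$-equivariant complex tensored with $H_*(S^1/G)$, and so the second
page is $\CH^{pt}\otimes H_*(S^1/G)$. This proves \eqref{eq:compare}. (For the
trivial group in place of $G$, this is the construction of the Gysin sequence
in \cite{BO13}.)

Finally, consider the spectral sequence with
$E^1=\SH^{pt}\otimes\F[u^{-1}]$ and $d^1=u\Delta$. In degrees above the top
degree of $\SH^{pt}$, its second page is
$(\ker\Delta/\im\Delta)\otimes\F[u^{-1}]$. Thus, for all large $i$,
$$
\dim\CH^{pt}_i+\dim\CH^{pt}_{i-1}\leq\dim\SH^{pt}
-2\rk\big(\Delta|_{\SH^{pt}}\big).
$$
Combine this with \eqref{eq:loc} and \eqref{eq:compare}.
\end{proof}

\subsection{One orbit at a time}
We return to pseudo-rotations. Several orbits may have the same action, and we
need to separate their contributions. For an orbit $x$ of action $a$, set
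$$
\beta(x)=\dim\SH^{a-}+\dim\SH(x)-2\rk\p_x .
$$

\begin{Lemma}\label{lem:beta}
For every closed orbit $x$, we have $\beta(x)\leq\beta(x^p)$.
\end{Lemma}

\begin{proof}
Say $x$ is an iterate of $x_1$. Let $f\colon\p W\to[0,1]$ be equal to $1$ near
$x_1$ and to $0$ near the other prime orbits. For small $\delta>0$, the form
$\alpha_\delta=(1-\delta f)\alpha$ is the contact form on the boundary of a
star-shaped domain $W_\delta$.

Closed orbits of $\alpha_\delta$ of bounded period accumulate, as
$\delta\to0$, only on closed orbits of $\alpha$. Near those, $f$ is constant.
Hence, for small $\delta$, the two forms have the same closed orbits up to
action $p\CA(x)+1$, except that the actions of the iterates of $x_1$ are
multiplied by $1-\delta$.

Let $y$ be $x$ or $x^p$, and let $a=\CA(y)$. Fix $a_-<a<a_+$ such that
$\CS\cap[a_-,a_+]=\{a\}$, and take $\delta$ small. Continuation identifies the
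spaces $\SH^{a_-}$ and $\SH^{(a_-,a_+)}$ for $W$ with those for $W_\delta$,
and commutes with $\p$. The trajectories defining the differential and the
continuation map in the interval $(a_-,a_+)$ have energy $O(\delta)$. By
compactness, they do not join different closed orbits, so the identification
respects the decomposition \eqref{eq:local}.

The only closed orbit of $\alpha_\delta$ with action in
$(a_-,(1-\delta/2)a)$ is $y$. Thus \eqref{eq:LES} for $W_\delta$ has the
connecting map $\p_y$ and gives
$$
\dim\SH^{(1-\delta/2)\CA(y)}(W_\delta)=\beta(y).
$$
It remains to apply Theorem \ref{thm:smith} to $W_\delta$ with
$t=(1-\delta/2)\CA(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:balance}}
By Theorem \ref{thm:bounds}(ii), the function $t\mapsto\dim\SH^t$ attains its
maximum $D_{\max}$ on some open interval $I\subset(0,\infty)\setminus\CS$.
Note that $t/p\notin\CS$ whenever $t\notin\CS$. By Theorem \ref{thm:smith} and
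induction on $m$, for every $m\geq1$ we have
\begin{equation}\label{eq:max}
\dim\SH^t=D_{\max}\quad\text{and}\quad\Delta|_{\SH^t}=0
\qquad\text{for all }t\in p^mI\setminus\CS .
\end{equation}
We show that $J=p^mI$ has the required property for every $m\geq e$.

First, let $y$ be an orbit of multiplicity prime to $p$ with action
$b\in p^{m'}I$, where $m'\geq1$. As $\Delta$ vanishes on $\SH^{b-}$, we have
$\p_y\Delta=\pm\Delta\p_y=0$. Hence $\im\Delta\subset B(y)$. Every class in
$B(y)$ comes from $\SH^{b+}$, where $\Delta$ also vanishes. Hence
$B(y)\subset\ker\Delta$. By Lemma \ref{lem:local},
$$
B(y)=\im\Delta=\ker\Delta .
$$
This proves (iii). It also shows that $\rk\p_y=\frac12\dim\SH(y)$, and so
$\beta(y)=D_{\max}$.

Now let $a$ be as in the theorem, and let $x$ have action $a$. Write
$x=y^{p^r}$, where $r<e$ and the multiplicity of $y$ is prime to $p$. Then
$\CA(y)\in p^{m-r}I$ with $m-r\geq1$. By Lemma \ref{lem:beta},
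$\beta(x)\geq\beta(y)=D_{\max}$. Since $\dim\SH^{a-}=D_{\max}$, this means that
$$
\rk\p_x\leq\tfrac12\dim\SH(x).
$$

On the other hand, $\dim\SH^{a-}=\dim\SH^{a+}$ by \eqref{eq:max}. So, by
\eqref{eq:LES}, the rank of $\p$ on $\SH^{(a-,a+)}$ is half the dimension of
this space. Summing over the orbits $x$ of action $a$, we get
$$
\tfrac12\sum_x\dim\SH(x)=\rk\p\leq\sum_x\rk\p_x\leq\tfrac12\sum_x\dim\SH(x).
$$
Hence equality holds throughout, which proves (ii). It follows that the
subspace $\bigoplus B(x)$ of $\ker\p$ has the same dimension as $\ker\p$,
which proves (i). \qed

\end{document}
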